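\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Tinf}{\Theta_\infty}
\newcommand{\tm}{T_{\max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}
\title{Optimal stabilization rate and critical stress growth for rough-data solutions in one-dimensional nonlinear thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the thermoelastic system
\[
 u_{tt}=u_{xx}-\big(f(\Theta)\big)_x,\qquad \Theta_t=\Theta_{xx}-f(\Theta)u_{xt}
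\]
in a bounded interval $\Om$ with clamped and insulated ends. Here $f\in C^1([0,\infty))$, $f(0)=0$ and $f'>0$ on $(0,\infty)$, and the data have finite energy $E$ and satisfy $0\le\Theta_0\not\equiv0$. We show that global solutions exist if $f'(\xi)\le K(1+\xi)^{1/2}$. Without any growth condition, we prove that if $f'$ is Dini continuous at $E/|\Om|$, then every global energy solution satisfies
\[
 \|u(\cdot,t)\|_{W^{1,2}(\Om)}+\|u_t(\cdot,t)\|_{L^2(\Om)}
 +\Big\|\Theta(\cdot,t)-\frac{E}{|\Om|}\Big\|_{W^{1,2}(\Om)}\le Ce^{-\omega t}
 \qquad\mbox{for all } t\ge T .
\]
The rate $\omega>0$ is explicit and optimal, and $C$ and $T$ depend on the data only through $E$ and a lower bound for $\io\min\{\Theta_0,1\}$. Without the Dini condition, every smaller rate is admissible. The growth exponent is critical: for $f(\xi)=\xi^\alpha$ with $\alpha>\frac32$, an initially constant temperature can blow up in finite time.
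\end{abstract}

\section{Introduction}

Let $L>0$ and $\Om=(0,L)$. We consider the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_{tt}=u_{xx}-\big(f(\Theta)\big)_x, & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=\Theta_{xx}-f(\Theta)u_{xt}, & x\in\Om,\ t>0,\\[1mm]
 u=0,\quad \Theta_x=0, & x\in\partial\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad \Theta(x,0)=\Theta_0(x),\quad & x\in\Om,
 \end{array}\right.
\end{equation}
for the displacement $u$ and the temperature $\Theta$ of an elastic rod. The thermal stress $f$ is always assumed to satisfy
\begin{equation}\label{f}
 f\in C^1([0,\infty)),\qquad f(0)=0,\qquad f'>0\ \mbox{ on }(0,\infty).
\end{equation}
We are interested in data with
\begin{equation}\label{init}
 u_0\in W_0^{1,2}(\Om),\qquad u_{0t}\in L^2(\Om),\qquad 0\le\Theta_0\in L^1(\Om),\quad\Theta_0\not\equiv0,
\end{equation}
and we denote their energy and the corresponding equilibrium temperature by
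\[
 E:=\frac12\io u_{0t}^2+\frac12\io u_{0x}^2+\io\Theta_0
 \qquad\mbox{and}\qquad \Tinf:=\frac EL .
\]
The classical theory of nonlinear thermoelasticity in one dimension provides global solutions and their decay for small smooth perturbations of equilibria (\cite{Sl}, \cite{HT}). For large data and nonlinear elastic response, singularities may form (\cite{DH}).

\medskip\noindent
{\bf Large regular data.}\quad
Suppose that $(u_0,u_{0t},\Theta_0)\in (W^{2,2}\cap W_0^{1,2})\times W_0^{1,2}\times W^{1,2}$ and $\Theta_0>0$. For linear $f$, Bies and Cie\'slak proved global existence (\cite{BC1}) and convergence to $(0,0,\Tinf)$ (\cite{BC2}). Cie\'slak, Jendrej and Stinner (\cite{CJS}) showed by a Fourier analysis of the linearization that this convergence is exponential. Bies and Fuest (\cite{BF}) recently obtained global existence and convergence, without a rate, under the condition
\begin{equation}\label{al}
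 f'(\xi)\le K(1+\xi)^{\alpha-1}\quad\mbox{for all }\xi\ge0
\end{equation}
with $\alpha<\frac32$; they also treat temperature-dependent conductivities. The same strict inequality for the growth exponent appears in thermoviscoelasticity (\cite{W4}).

\medskip\noindent
{\bf Rough data.}\quad
The theory under (\ref{init}) is due to Winkler, who constructed solutions in \cite{W1} and proved their stabilization in \cite[Theorem 1.1]{W2}. His results include the following.

\begin{theoA}
Assume (\ref{f}), (\ref{init}) and $0<f'\le K$ on $[0,\infty)$. Then (\ref{0}) has a global weak solution with
\begin{equation}\label{W}
 \left\{\begin{array}{l}
 (u,u_t)\in L^\infty((0,\infty);W_0^{1,2}\times L^2),\qquad
 \Theta,\frac1\Theta\in L^\infty(\Om\times(\tau,\infty))\ \mbox{ for all }\tau>0,\\[1mm]
 \Theta\in C^0_w([0,\infty);L^1)\cap L^{3/2}_{loc}([0,\infty);L^\infty)\cap L^1_{loc}([0,\infty);W^{1,2})\cap L^2_{loc}((0,\infty);W^{1,2}),
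 \end{array}\right.
\end{equation}
such that $u(\cdot,t)\to0$ in $L^\infty(\Om)$ as $t\to\infty$, and such that $\Theta(\cdot,t)$ tends in $L^\infty(\Om)$ to some positive constant as $t\to\infty$ outside a null set of times.
\end{theoA}

For linear $f$, Bies and Cie\'slak (\cite[Theorem 1.1]{BC3}) have since identified this constant as $\Tinf$, and have proved exponential convergence in $W^{1,2}\times L^2\times L^2$. Their rate comes from a Lyapunov functional and depends on pointwise bounds for the individual solution.

\medskip\noindent
{\bf Main results: The optimal rate and the critical exponent.}\quad
We determine the best rate of convergence, and the exact range of $\alpha$ in (\ref{al}) for which the temperature remains bounded. We work with the {\em global energy solutions} of Definition \ref{def}. In the setting of Theorem A, these include all weak solutions satisfying (\ref{W}). Let
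\[
 d(t):=\|u(\cdot,t)\|_{W^{1,2}(\Om)}+\|u_t(\cdot,t)\|_{L^2(\Om)}+\|\Theta(\cdot,t)-\Tinf\|_{W^{1,2}(\Om)} .
\]
With $\gamma:=f(\Tinf)f'(\Tinf)$ and $P_\mu(\lambda):=\lambda^3+\mu\lambda^2+(1+\gamma)\mu\lambda+\mu^2$, we define
\begin{equation}\label{om}
 \omega:=\min\Big\{\frac\gamma2,\ \omega_1\Big\},\qquad\mbox{where}\quad
 \omega_1:=-\max\big\{{\rm Re}\,\lambda\ \big|\ P_{\pi^2/L^2}(\lambda)=0\big\}.
\end{equation}
By the Routh--Hurwitz criterion, $\omega>0$. To reach the rate $\omega$ itself we use the Dini condition
\begin{equation}\label{dini}
 \int_0^{\Tinf}\frac{\varpi(r)}{r}\,dr<\infty,\qquad
 \varpi(r):=\sup\big\{|f'(\xi)-f'(\Tinf)|\ \big|\ \xi\ge0,\ |\xi-\Tinf|\le r\big\},
\end{equation}
which holds whenever $f'$ is H\"older continuous near $\Tinf$. For $0<m<\min\{E,L\}$, let $\cS(E,m)$ be the set of all global energy solutions whose data have energy $E$ and satisfy $\io\min\{\Theta_0,1\}\ge m$. Every global energy solution belongs to such a set.

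\begin{theo}\label{T1}
Assume (\ref{f}), and suppose that
\begin{equation}\label{crit}
 f'(\xi)\le K(1+\xi)^{1/2}\quad\mbox{for all }\xi\ge0 .
\end{equation}
Then for all data satisfying (\ref{init}) there is a global energy solution of (\ref{0}). If $\Theta_0\in L^\infty(\Om)$, it can be chosen such that $\Theta\in L^\infty(\Om\times(0,\infty))$.

Moreover, for all $\tau>0$ and $\beta\in(0,\omega)$ there is $C=C(f,L,E,m,\tau,\beta)$ such that every solution in $\cS(E,m)$ satisfies
\[
 d(t)\le Ce^{-\beta t}\qquad\mbox{for all }t\ge\tau .
\]
If (\ref{dini}) holds, this is true also for $\beta=\omega$.
\end{theo}

The growth condition is not needed for the large time estimate, and $\omega$ cannot be improved for any choice of $f$, $L$ and $E$.

\begin{theo}\label{T2}
Assume only (\ref{f}), and let $E>0$ and $0<m<\min\{E,L\}$.
\begin{itemize}
\item[(i)] For each $\beta\in(0,\omega)$ there are $C,T>0$ such that $d(t)\le Ce^{-\beta t}$ for all $t\ge T$ and all solutions in $\cS(E,m)$.
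\item[(ii)] For each $\beta>\omega$ there is a solution in $\cS(E,m)$ with $\limsup_{t\to\infty}e^{\beta t}d(t)=\infty$.
\item[(iii)] If (\ref{dini}) holds, then there are $C,T>0$ such that
\[
 \frac1C\,e^{-\omega t}\le\sup_{\cS(E,m)}d(t)\le Ce^{-\omega t}\qquad\mbox{for all }t\ge T.
\]
\end{itemize}
The constants depend on $f$ only through its restriction to $[0,4\Tinf]$.
\end{theo}

Finally, the exponent in (\ref{crit}) cannot be increased.

\begin{theo}\label{T3}
Let $f(\xi)=\xi^\alpha$ with $\alpha>\frac32$. There are $u_0\in W_0^{1,2}(\Om)$ and $u_{0t}\in L^2(\Om)$ such that for every sufficiently large constant $\Theta_0$, the unique maximal solution of (\ref{0}) from Lemma \ref{loc} satisfies
\[
 \tm<\infty\qquad\mbox{and}\qquad\limsup_{t\nearrow\tm}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}=\infty .
\]
For these data there is no global energy solution with bounded temperature.
\end{theo}

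Thus for $f(\xi)=\xi^\alpha$ with $\alpha\ge1$, the conclusion of Theorem \ref{T1} holds if and only if $\alpha\le\frac32$. For $\alpha>\frac32$ we do not decide whether smooth data can blow up, or whether the data in Theorem \ref{T3} admit global solutions with unbounded temperature. Blow-up of the temperature caused by temperature-dependent viscosity was found in \cite{W5}; in (\ref{0}) there is no viscosity, and the elastic response is linear.

\medskip\noindent
{\bf Difficulties and strategy.}\quad
At $\alpha=\frac32$ the energy is scaling critical, and the usual interpolation arguments need it to be small. We show instead that if $\Theta(\cdot,T)$ exceeds $3k$ somewhere, then it exceeds $ck$ on a set of measure $c/k$. Each dyadic level below the maximum therefore carries a fixed amount of heat, and the energy bounds the number of these levels (Lemma \ref{up}).

Since $u_t$ does not gain regularity, we measure the distance to equilibrium by the $L^2$ norm of $(u_x,u_t,s_x)$, where $s$ is the thermal entropy. In these variables the nonlinear terms are perturbations at the level of the energy. Entropy production brings every solution close to equilibrium within a controlled time (Lemma \ref{enter}). A monotonicity property of the Routh--Hurwitz determinants then shows that only the first Fourier mode and the high-frequency limit compete for the rate (Lemma \ref{lin}).

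Blow-up is produced by a travelling velocity profile whose square is close to a Dirac mass. It acts as a point source of heat with intensity proportional to $\Theta^{2\alpha-1}$. For $\alpha>\frac32$ the temperature explodes before it can damp this profile.

\section{Preliminaries. Solution concept and local theory}

We extend $u$ oddly and $\Theta$ evenly to $2L$-periodic functions on $\R$. We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$, a bar for the mean over $\Om$, and $e^{t\Delta}$ for convolution with the heat kernel on $\R$. For even or odd $2L$-periodic $\vp$, $i\in\{0,1\}$ and $1\le r_1\le r_2\le\infty$, we have
\begin{equation}\label{heat}
 \|\partial_x^ie^{t\Delta}\vp\|_{r_2}\le Ct^{-\frac i2-\frac12(\frac1{r_1}-\frac1{r_2})}\|\vp\|_{r_1}
\end{equation}
on bounded time intervals, with exponential decay for large $t$ if $i=1$. Throughout we abbreviate
\[
 v:=u_t,\qquad p:=f(\Theta),\qquad \Gamma:=f(\Theta)f'(\Theta),\qquad M(t):=\|\Theta(\cdot,t)\|_\infty,
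\]
and $X:=W_0^{1,2}(\Om)\times L^2(\Om)\times W^{1,2}(\Om)$. The equations and boundary conditions in (\ref{0}) are understood in the weak form
\begin{equation}\label{weak}
 u_{tt}=u_{xx}-p_x,\qquad \Theta_t=(\Theta_x-pv)_x+p_xv,
\end{equation}
as identities between distributions for the extended functions.

\begin{defi}\label{def}
A {\em solution on an interval} $I$ is a pair $(u,\Theta)$ with $(u,u_t,\Theta)\in C^0(I;X)$ and $\Theta>0$ in $\bom\times I$ which satisfies (\ref{weak}). Given data as in (\ref{init}), a {\em global energy solution} of (\ref{0}) is a solution on $(0,\infty)$ such that $(u,u_t,\Theta)(\cdot,t)\to(u_0,u_{0t},\Theta_0)$ in $W^{1,2}(\Om)\times L^2(\Om)\times L^1(\Om)$ as $t\searrow0$.
\end{defi}

Every solution satisfies $\frac12\frac{d}{dt}\io(v^2+u_x^2)=-\io p_xv=-\frac d{dt}\io\Theta$. Its energy is therefore constant:
\begin{equation}\label{en}
 \frac12\|v\|_2^2+\frac12\|u_x\|_2^2+\io\Theta=E .
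\end{equation}
For $h\in C^2((0,\infty))$, the standard chain rule for functions in $L^2(W^{1,2})$ with time derivative in $L^2((W^{1,2})^\star)$ gives
\begin{equation}\label{ren}
 h(\Theta)_t=h(\Theta)_{xx}-\big((fh')(\Theta)\,v\big)_x-h''(\Theta)\Theta_x^2+(fh')'(\Theta)\,\Theta_xv .
\end{equation}
Let $F(\xi):=\int_1^\xi\frac{d\xi'}{f(\xi')}$, and put
\[
 s:=F(\Theta),\qquad D:=f'(\Theta)s_x^2,\qquad q:=s_x-v .
\]
Then $p_x=\Gamma s_x=\Gamma(v+q)$, and (\ref{ren}) and (\ref{weak}) yield
\begin{align}
 s_t&=s_{xx}-v_x+D,\label{s}\\
 q_t&=q_{xx}+(D-u_x+p-\overline p)_x .\label{q}
\end{align}
Since $D\ge0$, Duhamel's formula for (\ref{s}) and (\ref{heat}) show that
\begin{equation}\label{slow}
 s(\cdot,t)\ge\min s(\cdot,t_0)-C(L)\sqrt E\qquad\mbox{for all } t\ge t_0 \mbox{ in } I.
\end{equation}
Note that $F$ is increasing and concave, and that $F(\xi)\to-\infty$ as $\xi\searrow0$.

The continuity required in Definition \ref{def} follows from two-sided bounds on $\Theta$. The same argument shows that $q$ gains regularity.

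\begin{lem}\label{reg}
Let $(u,\Theta)$ satisfy (\ref{weak}) on a bounded interval $(t_0,t_1)$, with $u\in L^\infty((t_0,t_1);W_0^{1,2})$, $\Theta\in L^2((t_0,t_1);W^{1,2})$, $\|u_x\|_2+\|v\|_2\le A$ and $\frac1A\le\Theta\le A$. Then $(u,\Theta)$ is a solution on $(t_0,t_1]$, and even on $[t_0,t_1]$ if $\Theta(\cdot,t_0)\in W^{1,2}(\Om)$. For $\tau>0$ we have
\[
 \|\Theta(\cdot,t)\|_{W^{1,2}(\Om)}+\|q(\cdot,t)\|_{W^{1/4,2}(\Om)}\le C\qquad\mbox{for all }t\in[t_0+\tau,t_1],
\]
where $C$ depends only on $L,A,\tau,t_1-t_0$ and bounds for $f$, $\frac1f$ and $f'$ on $[\frac1A,A]$.
\end{lem}

\begin{proof}
As $p_x\in L^2(L^2)$, we have $(u,v)\in C^0([t_0,t_1];W_0^{1,2}\times L^2)$. Also $\Theta_t\in L^2((W^{1,2})^\star)$, so that $\Theta\in C^0([t_0,t_1];L^2)$ and (\ref{ren})--(\ref{q}) hold. With $h(\xi)=\xi^2$, (\ref{ren}) bounds $y(t):=\|\Theta_x(\cdot,t)\|_2$ in $L^2(t_0,t_1)$. Moving $t_0$ to the right by less than $\frac\tau2$ if necessary, it thus suffices to treat the case $y(t_0)<\infty$, with constants depending on $y(t_0)$.

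By Duhamel's formula and (\ref{heat}),
\[
 y(t)\le y(t_0)+\Big\|\partial_x^2\int_{t_0}^te^{(t-t')\Delta}(pv)(\cdot,t')\,dt'\Big\|_2+C\int_{t_0}^t(t-t')^{-\frac34}y(t')\,dt'
\]
for a.e.\ $t$. Since $pv$ is bounded in $L^\infty(L^2)$, maximal regularity in Hilbert spaces (\cite{dS}) bounds the middle term in $L^r(t_0,t_1)$ for every $r\in(1,\infty)$. Iterating the inequality four times makes the kernel bounded, so $y$ is bounded in each of these spaces. Hence $D-u_x+p-\overline p$ is bounded in $L^r(L^1)$ for all $r<\infty$.

The operator $\partial_xe^{t\Delta}$ maps $L^1$ to $W^{1/4,2}$ with norm at most $Ct^{-7/8}$. So the Duhamel integral in (\ref{q}) is bounded in $C^0([t_0,t_1];W^{1/4,2})$. The remaining term $e^{(t-t_0)\Delta}q(\cdot,t_0)$ is continuous in $L^2$, and is bounded in $W^{1/4,2}$ away from $t_0$. All claims now follow from $s_x=q+v$.
\end{proof}

In particular, our theorems cover the solutions of Theorem A.

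\begin{lem}
If $f'$ is bounded and (\ref{init}) holds, then every global weak solution of (\ref{0}) satisfying (\ref{W}) is a global energy solution.
\end{lem}

\begin{proof}
By Lemma \ref{reg} it is a solution on $(0,\infty)$. Since $p_x\in L^1((0,1);L^2)$, the pair $(u,v)$ attains its data in $W^{1,2}\times L^2$. Furthermore $p_xv\in L^1((0,1);L^1)$, and $\|pv\|_1\le CM^{1/2}\in L^3(0,1)$. Duhamel's formula and (\ref{heat}) give $\|\Theta(\cdot,t)-e^{t\Delta}\Theta_0\|_1\to0$ as $t\searrow0$.
\end{proof}

We also need a local theory without growth conditions. For well-posedness in the case of bounded $f'$, see \cite{W3}.

\begin{lem}\label{loc}
Suppose in addition that $f\in C^2((0,\infty))$, and let $(u_0,u_{0t},\Theta_0)\in X$ with $\Theta_0>0$ in $\bom$. Then there is a unique solution with these data on a maximal interval $[0,\tm)$. If $\tm<\infty$, then $\limsup_{t\nearrow\tm}M(t)=\infty$.
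\end{lem}

\begin{proof}
Let $V$ be the primitive of $v$ with mean zero, and put $z:=s-V$. Since $V_t=u_x-p+\overline p$, the problem is equivalent to
\[
 u_{tt}-u_{xx}=-p_x,\qquad z_t-z_{xx}=D-u_x+p-\overline p,\qquad \Theta=F^{-1}(z+V).
\]
Consider the open set of all $(u,v,z)\in X$ for which $z+V$ takes values in $F((0,\infty))$. On this set the right-hand sides define a locally Lipschitz map into $L^2\times L^1$. The wave group is bounded on $W_0^{1,2}\times L^2$, and $e^{t\Delta}$ maps $L^1$ to $W^{1,2}$ with norm at most $Ct^{-3/4}$ for $t\le1$. The contraction principle thus gives a unique maximal solution. By (\ref{slow}), $\Theta$ is bounded away from zero. If $\tm$ were finite and $\Theta$ bounded, Lemma \ref{reg} would extend the solution to $[0,\tm]$, and it could then be continued.
\end{proof}

\section{Pointwise bounds for $\Theta$}

In this section $(u,\Theta)$ is a solution with energy $E$ on some interval $I$, and all times belong to $I$. Unless stated otherwise, constants depend only on $L$ and $E$.

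We begin with a short-time estimate in the spirit of \cite[Lemma 3.2]{W2}. The explicit length of the time interval will be essential.

\begin{lem}\label{short}
There is $c_0\in(0,1]$ with the following property. If $k>0$, $\kappa\ge1$, $f'\le\kappa$ on $[0,4k]$ and $M(t_0)\le2k$, then $M(t)\le3k$ for $t_0\le t\le t_0+c_0\kappa^{-4}$.
\end{lem}

\begin{proof}
Take $h(\xi)=\xi^2/k^2$ in (\ref{ren}). As long as $\Theta\le4k$, we have $|fh'|\le32\kappa$, and the sum of the last two terms in (\ref{ren}) is at most $32\kappa^2v^2$. For such times, with $t\le t_0+1$, (\ref{heat}) and (\ref{en}) give
\[
 k^{-2}M(t)^2\le4+C\kappa(t-t_0)^{1/4}+C\kappa^2(t-t_0)^{1/2}.
\]
For small $c_0$ the right-hand side is at most $9$, and the claim follows by continuity of $M$.
\end{proof}

Lower bounds will come from three concave truncations. For $\beta\in\{0,\frac12,1\}$ define $\eta_\beta\in C^2((0,\infty))$ by
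\[
 \eta_\beta'(z)=z^{\beta-1}(1-z)_+^2,\qquad \eta_0(1)=0,\qquad \eta_{1/2}(0)=\eta_1(0)=0 .
\]
Then $\eta_0\le0$ and $\eta_0(z)\to-\infty$ as $z\searrow0$, while
\begin{equation}\label{eta}
 \min\{1,\sqrt z\}\le\eta_{1/2}(z)\le2\min\{1,\sqrt z\}
 \qquad\mbox{and}\qquad 0\le\eta_1(z)\le z .
\end{equation}

\begin{lem}\label{trunc}
Let $k>0$ and $f'\le\kappa$ on $[0,k]$. Put $H:=\eta_\beta(\Theta/k)$ and $Q:=k^{-2}|\eta_\beta''(\Theta/k)|\Theta_x^2$. Let $\zeta:=H$ if $\beta=\frac12$, and $\zeta:=1$ otherwise. Then $H_x^2\le2\zeta Q$, and there is a function $b$ with $|b|\le\kappa\zeta$ such that
\begin{equation}\label{H}
 H_t\ge H_{xx}-(bv)_x+\frac12Q-2\kappa^2\zeta v^2 .
\end{equation}
\end{lem}

\begin{proof}
For $0<z<1$ we have $-\eta_\beta''=(1-\beta)z^{\beta-2}(1-z)^2+2z^{\beta-1}(1-z)$. Viewing $\zeta$ as a function of $z=\Theta/k$, we obtain from this and (\ref{eta}) that
\[
 z\eta_\beta'\le\zeta,\qquad (\eta_\beta')^2\le2\zeta|\eta_\beta''|,\qquad z^2|\eta_\beta''|\le3\zeta .
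\]
Let $h(\xi):=\eta_\beta(\xi/k)$ and $b:=(fh')(\Theta)$. Since $f(\xi)\le\kappa\xi$ on $[0,k]$, the bounds for $b$ and $H_x$ follow. The terms $f'h'$ and $fh''$ have opposite signs and vanish on $[k,\infty)$. On $(0,k)$ we therefore have
\[
 \frac{((fh')')^2}{2|h''|}\le\frac{\kappa^2}2\max\Big\{\frac{(\eta_\beta')^2}{|\eta_\beta''|},\ z^2|\eta_\beta''|\Big\}\le2\kappa^2\zeta .
\]
Young's inequality in (\ref{ren}) gives (\ref{H}).
\end{proof}

The case $\beta=\frac12$ shows that heat persists locally on the time scale of Lemma \ref{short}.

\begin{lem}\label{pers}
Let $k>0$, $\kappa\ge1$, $f'\le\kappa$ on $[0,k]$ and $H:=\eta_{1/2}(\Theta/k)$. Let $\rho(x):=e^{-\lambda|x-x_0|}$ with $x_0\in\bom$ and $0\le\lambda\le\kappa^2$. Then
\[
 \frac d{dt}\io H\rho\ge-C\kappa^4\io H\rho .
\]
\end{lem}

\begin{proof}
Put $Y:=\sqrt{H\rho}$ and $W:=\sqrt\rho\,(\sqrt H)_x$. Then $W^2\le\frac12Q\rho$ and $|Y_x|\le|W|+\frac\lambda2Y$. Testing (\ref{H}) with $\rho$, we find that
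\begin{align*}
 \frac d{dt}\io Y^2
 &\ge\io W^2-2\lambda\io|W|Y-\kappa\lambda\io|v|Y^2-2\kappa^2\io v^2Y^2\\
 &\ge\frac14\|Y_x\|_2^2-3\lambda^2\|Y\|_2^2-6E\kappa^2\|Y\|_\infty^2 .
\end{align*}
Now use $\|Y\|_\infty^2\le2\|Y\|_2\|Y_x\|_2+\frac1L\|Y\|_2^2$ and Young's inequality.
\end{proof}

Together with Nash's logarithmic argument (\cite{Na}), this gives lower bounds which do not involve the growth of $f$.

\begin{lem}\label{low}
Let $(u,\Theta)\in\cS(E,m)$, $k>0$, $\kappa\ge1$ and $f'\le\kappa$ on $[0,k]$. Then
\begin{equation}\label{low1}
 \Theta(\cdot,t)\ge e^{t\Delta}\big[k\,\eta_1(\Theta_0/k)\big]-Ck\kappa^2t^{1/4}\qquad\mbox{for all }t\in(0,1].
\end{equation}
For each $\tau\in(0,1]$ there is $c=c(L,E,m,k,\kappa,\tau)>0$ such that $\Theta\ge c$ in $\bom\times[\tau,\infty)$.
\end{lem}

\begin{proof}
Inequality (\ref{low1}) follows from Duhamel's formula for (\ref{H}) with $\beta=1$, together with (\ref{heat}) and (\ref{eta}).

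In the rest of the proof, constants may also depend on $m$, $k$ and $\kappa$. Lemma \ref{pers} with $\lambda=0$ gives $\io\eta_{1/2}(\Theta/k)\ge c$ on $(0,1]$, so that $M$ has a positive lower bound there. Hence $Z:=\eta_0(\Theta/k)\le0$ satisfies $\max Z(\cdot,t)\ge-C$, and
\[
 y(t):=\|Z(\cdot,t)\|_1\le C+C\|Z_x(\cdot,t)\|_2\qquad\mbox{for }t\in(0,1].
\]
Integrating (\ref{H}) with $\beta=0$ over $\Om$, we get $y'\le-\frac14\|Z_x\|_2^2+C\le-cy^2+C$. Thus $y(\frac\tau2)\le C(\tau)$. Duhamel's formula for (\ref{H}) on $[\frac\tau2,\tau]$ now gives $Z(\cdot,\tau)\ge-C(\tau)$, so that $\Theta(\cdot,\tau)\ge c(\tau)$ with some $c(\tau)\in(0,k)$. The bound for later times follows from (\ref{slow}), because $F'(\xi)\ge\frac1{\kappa\xi}$ on $(0,k]$.
\end{proof}

We can now prove the main estimate of this section. It holds at critical growth for arbitrarily large energy.

\begin{lem}\label{up}
Assume (\ref{crit}). There is $C=C(K,L,E)$ such that every solution on $(0,T]$ with energy $E$ satisfies
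\[
 M(T)\le C\big(1+T^{-1/2}\big).
\]
\end{lem}

\begin{proof}
We may assume that $K\ge1$, and constants may now depend on $K$. Let $k_0:=1+T^{-1/2}$, suppose that $M(T)>3k_0$, and fix $k\in[k_0,\frac13M(T))$. On $[0,4k]$ we have $f'\le\kappa:=K\sqrt{5k}$. Put
\[
 \delta:=c_0\kappa^{-4}=\frac{c_0}{25K^4k^2}<T .
\]
Since $M(T)>3k$, Lemma \ref{short} shows that $M>2k$ throughout $[T-\delta,T]$.

We apply Lemma \ref{trunc} with $\beta=1$ and with $4k$ in place of $k$, and integrate over $\Om\times(T-\delta,T)$. As $|\eta_1''|\ge1$ on $(0,\frac12]$, we obtain
\[
 \frac1{32k^2}\int_{T-\delta}^T\int_{\Om\cap\{\Theta<2k\}}\Theta_x^2\le\frac E{4k}+4E\kappa^2\delta\le\frac Ck .
\]
So there is $t_0\in[T-\delta,T]$ such that $\theta:=\min\{\Theta(\cdot,t_0),2k\}$ satisfies $\|\theta_x\|_2^2\le Ck^3$. Choose $x_0\in\bom$ with $\theta(x_0)=2k$. By the Cauchy--Schwarz inequality, $\Theta(x,t_0)\ge k$ for all $x\in\Om$ with $|x-x_0|\le c/k$.

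Let $H:=\eta_{1/2}(\Theta/k)$ and $\rho(x):=e^{-k|x-x_0|}$. We have just seen that $\io H(\cdot,t_0)\rho\ge c/k$, with a smaller $c$. Since $\kappa^4\delta\le1$, Lemma \ref{pers} gives $\io H(\cdot,T)\rho\ge c_1/k$ with $c_1=c_1(K,L,E)>0$. Put $c_2:=(c_1/8)^2$. By (\ref{eta}) and $\io\rho\le2/k$, the set where $\Theta(\cdot,T)\le c_2k$ contributes at most $c_1/(2k)$ to this integral. As $H\rho\le2$, it follows that
\[
 \big|\{x\in\Om\ |\ \Theta(x,T)>c_2k\}\big|\ge\frac{c_1}{4k}\qquad\mbox{for all }k\in\Big[k_0,\frac{M(T)}3\Big).
\]
Integration in $k$ yields
\[
 E\ge\io\Theta(\cdot,T)\ge\frac{c_1c_2}4\,\ln\frac{M(T)}{3k_0},
\]
which proves the lemma.
\end{proof}

\section{Global existence up to critical growth}

Under (\ref{crit}), Lemma \ref{up} does not make $\|p_x\|_2$ integrable near $t=0$. We therefore use energy conservation to exclude a loss of compactness at the initial time. At later times, compactness is preserved because of the damping term in $p_x=\Gamma v+\Gamma q$.

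\begin{lem}\label{ex}
Assume (\ref{crit}) and (\ref{init}). Then there is a global energy solution with the following properties. If $\Theta_0$ is bounded, then so is $\Theta$. If $\Theta_0\in W^{1,2}(\Om)$ is positive in $\bom$, then $(u,\Theta)$ is a solution on $[0,\infty)$.
\end{lem}

\begin{proof}
Define $f_j\in C^2([0,\infty))$ by $f_j(0)=0$ and $f_j'(\xi)=j\int_\xi^{\xi+1/j}f'$. These functions satisfy (\ref{f}), and (\ref{crit}) with $2K$, and $f_j\to f$ in $C^1_{loc}([0,\infty))$. The data $(u_0,u_{0t},e^{\Delta/j}\Theta_0)$ belong to $X$ and have energy $E$. By Lemmas \ref{loc} and \ref{up}, the corresponding solutions $(u_j,\Theta_j)$ are global.

On compact subintervals of $(0,\infty)$, Lemmas \ref{low}, \ref{up} and \ref{reg} bound $1/\Theta_j$ in $L^\infty$, $\Theta_j$ in $W^{1,2}$ and $q_j$ in $W^{1/4,2}$, uniformly in $j$. Moreover $\|p_j(\cdot,t)\|_1\le C(1+t^{-1/4})$ for all $t>0$. The equations (\ref{weak}) and (\ref{q}) then control the time derivatives in spaces of negative order. By the Arzel\`a--Ascoli theorem, along a subsequence,
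\begin{gather*}
 \Theta_j\to\Theta\ \mbox{ in }C^0_{loc}(\bom\times(0,\infty)),\qquad q_j\to q\ \mbox{ in }C^0_{loc}((0,\infty);L^2),\\
 (u_j,v_j)(\cdot,t)\rightharpoonup(u,v)(\cdot,t)\ \mbox{ in }W_0^{1,2}\times L^2\ \mbox{ for all }t\ge0,
\end{gather*}
where $(u,v)$ is weakly continuous on $[0,\infty)$. The limits satisfy $v=u_t$, $q=F(\Theta)_x-v$ and the first equation in (\ref{weak}).

Let $E(t)$ be the energy of the limit, so that $E(t)\le E$. Inequality (\ref{low1}) passes to the limit for each $k$, with a suitable $\kappa=\kappa(k)$. Since $k\eta_1(\Theta_0/k)\to\Theta_0$ in $L^1$ as $k\to\infty$, it follows that $\|(\Theta_0-\Theta(\cdot,t))_+\|_1\to0$ as $t\searrow0$. Thus each of the three terms in $E(t)$ has a lower limit at $t=0$ which is at least its initial value. As $E(t)\le E$, each of them converges to its initial value. Hence $E(t)\to E$, and the data are attained strongly in $W^{1,2}\times L^2\times L^1$.

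The difference $w_j:=u_j-u$ satisfies
\[
 w_{jtt}-w_{jxx}+\Gamma_jw_{jt}=(\Gamma-\Gamma_j)v+\Gamma q-\Gamma_jq_j .
\]
Here $\Gamma_j\ge0$, and the right-hand side tends to zero in $L^\infty_{loc}((0,\infty);L^2)$. For $0<\tau<t$, the energy estimate for the wave equation and (\ref{en}) give
\[
 \limsup_{j\to\infty}\frac12\io(w_{jt}^2+w_{jx}^2)(\cdot,t)\le\lim_{j\to\infty}\frac12\io(w_{jt}^2+w_{jx}^2)(\cdot,\tau)=E-E(\tau).
\]
Letting $\tau\searrow0$, we see that $v_j(\cdot,t)\to v(\cdot,t)$ in $L^2$ for all $t>0$. Then $\Theta_{jx}=p_j(v_j+q_j)$ converges in the same sense, and we can pass to the limit in the second equation of (\ref{weak}). By Lemma \ref{reg}, $(u,\Theta)$ is a global energy solution.

If $\Theta_0$ is bounded, Lemma \ref{short} with $t_0=0$ and Lemma \ref{up} bound $\Theta_j$ uniformly in $\Om\times(0,\infty)$. If $\Theta_0\in W^{1,2}$ is positive, (\ref{slow}) also gives a uniform positive lower bound, and Lemma \ref{reg} applies with $t_0=0$.
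\end{proof}

\section{Stabilization at the optimal rate. Proofs of Theorems \ref{T1} and \ref{T2}}

No growth condition is imposed in this section until the proof of Theorem \ref{T1}. Constants may depend on $L$, $E$, $m$ and $f|_{[0,4\Tinf]}$. Let
\[
 \cH:=\Big\{(a,b,c)\in (L^2(\Om))^3\ \Big|\ \io a=0\Big\},\qquad U:=(u_x,v,s_x),\qquad N(t):=\|U(\cdot,t)\|_\cH .
\]
By (\ref{en}) we have $|\overline\Theta-\Tinf|\le\frac{N^2}{2L}$, and the oscillation of $s$ over $\Om$ is at most $\sqrt LN$. So there is $\delta_0>0$ such that
\begin{equation}\label{equiv}
 \|\Theta(\cdot,t)-\Tinf\|_\infty\le CN(t)\le\frac{\Tinf}2
 \quad\mbox{and}\quad \frac{N(t)}C\le d(t)\le CN(t)
 \qquad\mbox{if }N(t)\le\delta_0 .
\end{equation}

We first show that $N$ becomes small within a controlled time. The multiplier in the proof corresponds to the one used for linear $f$ in \cite[Section 6]{BC3}.

\begin{lem}\label{enter}
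For each $\delta>0$ there is $T>1$ such that every solution in $\cS(E,m)$ satisfies $N(t_0)\le\delta$ for some $t_0\in[1,T]$.
\end{lem}

\begin{proof}
Let $k:=\Tinf$, $\kappa:=1+\max_{[0,4k]}f'$ and $\tau:=c_0\kappa^{-4}$. By Lemma \ref{low}, $\Theta\ge c_1>0$ for $t\ge1$. Integrating (\ref{s}) and using Jensen's inequality, we get
\[
 \int_1^\infty\io D\le c_2:=L\big(F(k)-F(c_1)\big).
\]
We always have $\min\Theta(\cdot,t)\le k$. Therefore
\[
 \io D(\cdot,t)\ge c_3:=\frac1L\bigg(\int_k^{2k}\frac{\sqrt{f'}}f\bigg)^2\qquad\mbox{whenever }M(t)>2k .
\]
Let $T_1>0$, and consider $\lfloor c_2/(c_3\tau)\rfloor+1$ consecutive intervals of length $T_1+\tau$, starting at $t=1$. On one of them, say $[t_1-\tau,t_1+T_1]$, the integral of $\io D$ is less than $c_3\tau$. For each $t\in[t_1,t_1+T_1]$, the interval $[t-\tau,t]$ thus contains a time at which $M\le2k$. By Lemma \ref{short}, we have $c_1\le\Theta\le3k$ on $[t_1,t_1+T_1]$. In particular, $D$ is comparable to $s_x^2$ there.

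The function $\Psi:=\int_0^x(s-\overline s)+\frac u2$ vanishes on $\partial\Om$, and (\ref{s}) gives $\Psi_t=s_x-\frac v2+\int_0^x(D-\overline D)$. By (\ref{en}) and the inequalities of Poincar\'e and Young, on $[t_1,t_1+T_1]$ we have
\begin{align*}
 \frac d{dt}\io v\Psi
 &=\io v\Big(s_x-\frac v2+\int_0^x(D-\overline D)\Big)-\io(u_x-p+\overline p)\Big(s-\overline s+\frac{u_x}2\Big)\\
 &\le-\frac14N^2+C\io D .
\end{align*}
Since $|\io v\Psi|\le C$ on this interval, $\int_{t_1}^{t_1+T_1}N^2\le c_4$ with $c_4$ independent of $T_1$. It remains to take $T_1:=c_4\delta^{-2}$.
\end{proof}

By (\ref{weak}) and (\ref{s}), the components of $U=(a,b,c)$ satisfy
\begin{equation}\label{U}
 a_t=b_x,\qquad b_t=a_x-\gamma c+(\gamma-\Gamma)s_x,\qquad c_t=(c-b)_{xx}+D_x .
\end{equation}
We expand $a$ in the functions $\cos k_nx$, and $b$ and $c$ in the functions $\sin k_nx$, where $k_n:=n\pi/L$ and $n\ge1$. The linear part of (\ref{U}) acts on the $n$-th coefficients through
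\[
 A_n:=\begin{pmatrix}0&k_n&0\\-k_n&0&-\gamma\\0&k_n^2&-k_n^2\end{pmatrix},
 \qquad \det(\lambda-A_n)=P_{k_n^2}(\lambda).
\]
Let $S(t)$ be the operator which acts on these coefficients by $e^{tA_n}$. The eigenvalue asymptotics in the next proof are known (\cite[Section 4]{CJS}); we include a short derivation.

\begin{lem}\label{lin}
The real parts of the eigenvalues of the matrices $A_n$ have supremum $-\omega$, and have no finite accumulation point other than $-\frac\gamma2$. For large $n$, the $A_n$ are diagonalized by matrices which are uniformly bounded together with their inverses. There is $C_0\ge1$ such that for all $t>0$ and all even $2L$-periodic $\vp\in L^1_{loc}(\R)$,
\begin{equation}\label{S}
 e^{-\omega t}\le\|S(t)\|_{\mathcal L(\cH)}\le C_0e^{-\omega t},\qquad
 \|S(t)(0,0,\vp_x)\|_\cH\le C_0\big(1+t^{-\frac34}\big)e^{-\omega t}\|\vp\|_1 .
\end{equation}
\end{lem}

\begin{proof}
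Write $P_\mu(z-\omega)=z^3+a_2z^2+a_1z+a_0$. Since $2\omega\le\gamma$, we have $a_1=3\omega^2+(1+\gamma-2\omega)\mu>0$, and the three quantities
\begin{gather*}
 a_2=\mu-3\omega,\qquad \frac{a_0}\mu=\mu+\omega^2-(1+\gamma)\omega-\frac{\omega^3}\mu,\\
 \frac{a_1a_2-a_0}\mu=(\gamma-2\omega)\mu+8\omega^2-2(1+\gamma)\omega-\frac{8\omega^3}\mu
\end{gather*}
are strictly increasing in $\mu>0$. For $\mu=k_1^2$ all roots $z$ satisfy ${\rm Re}\,z\le0$, because $\omega\le\omega_1$. By the Routh--Hurwitz criterion and continuity, the three quantities are nonnegative at this point. They are therefore positive for $\mu>k_1^2$, so that for $n\ge2$ all eigenvalues of $A_n$ have real part less than $-\omega$. Any eigenvalue of $A_1$ with real part $-\omega$ is simple, because $a_1>0$ and because nonreal roots of a real cubic are simple. Thus $e^{\omega t}e^{tA_n}$ is bounded on $[0,\infty)$ for each fixed $n$.

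Now let $\mu=k_n^2\to\infty$. For bounded $r$ we have $P_\mu(r-\mu)=\mu^2(r-\gamma)+O(\mu)$, so there is a real root $\lambda_0=-\mu+\gamma+O(\mu^{-1})$. By Vieta's formulas, the other roots are $\lambda_\pm=-\frac\gamma2\pm ik_n+O(k_n^{-1})$. An eigenvector for a root $\lambda$ is $(\frac{k_n}\lambda,1,\frac\mu{\lambda+\mu})$. For $\lambda_\pm$ it tends to $(\mp i,1,1)$, and for $\lambda_0$ it is a multiple of $(0,0,1)+O(k_n^{-2})$. The three limits are linearly independent.

This proves the spectral statements and the first part of (\ref{S}). It also gives
\[
 \big|e^{tA_n}(0,0,1)^T\big|\le C\big(e^{-k_n^2t/2}+k_n^{-2}\big)e^{-\omega t}\qquad\mbox{for all }n\ge1,\ t>0 .
\]
The Fourier coefficients of $\vp_x$ are bounded by $Ck_n\|\vp\|_1$, so the second part of (\ref{S}) follows from Parseval's identity.
\end{proof}

These estimates control the nonlinear terms without any additional regularity of $U$.

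\begin{lem}\label{dec}
For each $\beta\in(0,\omega)$ there is $\delta\in(0,\frac{\delta_0}{2C_0})$ such that every solution on $[t_0,\infty)$ with energy $E$ and $N(t_0)\le\delta$ satisfies
\begin{equation}\label{dec1}
 N(t)\le2C_0N(t_0)e^{-\beta(t-t_0)}\qquad\mbox{for all }t\ge t_0 .
\end{equation}
If (\ref{dini}) holds, then for each $\eps>0$ one can choose $\delta$ such that (\ref{dec1}) holds with $\beta=\omega$, and
\begin{equation}\label{dec2}
 \|U(t)-S(t-t_0)U(t_0)\|_\cH\le\eps N(t_0)e^{-\omega(t-t_0)}\qquad\mbox{for all }t\ge t_0 .
\end{equation}
\end{lem}

\begin{proof}
We apply Duhamel's formula to each Fourier mode of (\ref{U}). As long as $N\le\delta_0$, (\ref{equiv}) and (\ref{S}) give
\begin{equation}\label{duh}
 \|U(t)-S(t-t_0)U(t_0)\|_\cH\le\int_{t_0}^t\big(1+(t-t')^{-\frac34}\big)e^{-\omega(t-t')}\Phi(N(t'))N(t')\,dt',
\end{equation}
where $\Phi(r):=C'(r+\varpi(Cr))$ is nondecreasing and tends to zero as $r\searrow0$. Choose $\delta_1\in(0,\delta_0)$ with
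\[
 \Phi(\delta_1)\int_0^\infty(1+r^{-3/4})e^{-(\omega-\beta)r}\,dr\le\frac12 .
\]
As long as $N\le\delta_1$, the function $y(t):=\sup_{t_0\le t'\le t}e^{\beta(t'-t_0)}N(t')$ satisfies $y\le C_0N(t_0)+\frac y2$. If $\delta<\frac{\delta_1}{2C_0}$, continuity of $N$ yields (\ref{dec1}).

Now assume (\ref{dini}). By (\ref{dec1}) with $\beta=\frac\omega2$, for small $\delta$ and all $t\ge t_0$ we have
\[
 \int_{t_0}^t\big(1+(t-t')^{-\frac34}\big)\Phi(N(t'))\,dt'
 \le\eps(\delta):=4\Phi(2C_0\delta)+\frac4\omega\int_0^{2C_0\delta}\frac{\Phi(r)}r\,dr,
\]
and $\eps(\delta)\to0$ as $\delta\searrow0$. Defining $y$ with $\beta=\omega$, we infer from (\ref{duh}) that $y\le C_0N(t_0)+\eps(\delta)y$. This proves (\ref{dec1}) for $\beta=\omega$ once $\eps(\delta)\le\frac12$. Inserting this bound in (\ref{duh}) gives (\ref{dec2}) once also $2C_0\eps(\delta)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
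Part (i) and the upper bound in (iii) follow from Lemma \ref{enter}, Lemma \ref{dec} and (\ref{equiv}).

For the lower bounds, we first check that every sufficiently small $U_0=(a,b,c)\in\cH$ is the initial value of $U$ for a solution on $[0,\infty)$ which belongs to $\cS(E,m)$. Put $u_0:=\int_0^xa$, $u_{0t}:=b$ and $\Theta_0:=F^{-1}(s_0+\int_0^xc)$. By the intermediate value theorem, we can choose $s_0$ near $F(\Tinf)$ such that the energy equals $E$. Then $\Theta_0$ is uniformly close to $\Tinf$, so that $\io\min\{\Theta_0,1\}\ge m$. Replace $f$ on $[4\Tinf,\infty)$ by its tangent at $4\Tinf$. Lemma \ref{ex} provides a solution on $[0,\infty)$ for this modified function. By (\ref{dec1}) and (\ref{equiv}) it satisfies $\Theta\le2\Tinf$, and hence it solves the original problem.

Under (\ref{dini}), take $\eps=\frac14$ in Lemma \ref{dec} and fix a correspondingly small $\delta$. Given $t>0$, (\ref{S}) provides $U_0$ with $\|U_0\|_\cH=\delta$ and $\|S(t)U_0\|_\cH\ge\frac\delta2e^{-\omega t}$. By (\ref{dec2}), the associated solution has $N(t)\ge\frac\delta4e^{-\omega t}$. This completes the proof of (iii).

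To prove (ii), choose $\beta'\in(\omega,\beta)$ such that $-\beta'$ has positive distance from the real parts of all eigenvalues. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the eigenvalues with real part above and below $-\beta'$, respectively. By Lemma \ref{lin} they are bounded on $\cH$, we have $\Pi_+\ne0$, and there is $\tau>0$ such that, with $\varrho:=e^{-\beta'\tau}$,
\[
 \|S(\tau)\Pi_+W\|_\cH\ge2\varrho\|\Pi_+W\|_\cH
 \quad\mbox{and}\quad
 \|S(\tau)\Pi_-W\|_\cH\le\frac\varrho2\|\Pi_-W\|_\cH\qquad\mbox{for all }W\in\cH .
\]
Let $0\ne U_0\in\Pi_+\cH$ be small. Applying (\ref{dec1}) with $t_0=0$, and then (\ref{dec1}) and (\ref{duh}) with $t_0=n\tau$, we obtain
\[
 \big\|\Pi_\pm\big(U((n+1)\tau)-S(\tau)U(n\tau)\big)\big\|_\cH\le\frac\varrho4N(n\tau)\qquad\mbox{for all }n\ge0 .
\]
Put $y_n^\pm:=\|\Pi_\pm U(n\tau)\|_\cH$. If $y_n^-\le y_n^+$, then $N(n\tau)\le2y_n^+$, and therefore $y_{n+1}^-\le\varrho y_n^+\le y_{n+1}^+$. By induction, $y_n^+\ge e^{-\beta'n\tau}y_0^+$ for all $n$. In view of (\ref{equiv}), this proves (ii).
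\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence and boundedness are contained in Lemma \ref{ex}. Theorem \ref{T2} gives the decay estimate for $t\ge T$. On $[\tau,T]$, Lemmas \ref{low}, \ref{up} and \ref{reg} bound $d$ uniformly over $\cS(E,m)$.
\end{proof}

\section{Blow-up for supercritical $f$. Proof of Theorem \ref{T3}}

In this section $f(\xi)=\xi^\alpha$ with $\alpha>\frac32$, and $\delta_{x=0}$ denotes the Dirac mass at the origin. For $\sigma\in(0,\frac12)$ let
\[
 \phi_\sigma(x):=\sqrt\sigma\,{\rm sgn}(x)\,|x|^{\frac{\sigma-1}2}\qquad\mbox{and}\qquad\psi_\sigma:=\phi_\sigma\mathbf 1_{(-1,1)} .
\]
Then
\begin{equation}\label{psi}
 |\phi_\sigma-\psi_\sigma|\le\sqrt\sigma,\qquad \int_\R|\psi_\sigma|\le4\sqrt\sigma,\qquad \int_\R\psi_\sigma^2=2,\qquad
 \psi_\sigma^2\rightharpoonup2\delta_{x=0}\ \mbox{ as }\sigma\searrow0 .
\end{equation}

We first treat the limit equation. We use Quittner's Liouville theorem (\cite[Theorem 1]{Q}) in the following one-dimensional form: for $r>1$, the heat equation in $(0,\infty)\times\R$ with the boundary condition $-\theta_x(0,t)=\theta^r(0,t)$, $t\in\R$, has no positive bounded classical solution.

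\begin{lem}\label{liou}
Let $I=\R$ or $I=(0,\infty)$. Let $\theta\in L^2_{loc}(I;W^{1,2}_{loc}(\R))$ be a bounded nonnegative distributional solution of
\begin{equation}\label{lim}
 \theta_t=\theta_{xx}+g(t)\,\delta_{x=0}\quad\mbox{in }\R\times I,\qquad g(t):=2\alpha\,\theta^{2\alpha-1}(0,t).
\end{equation}
If $I=(0,\infty)$, suppose that its initial value is a constant $c\ge0$. Then $\theta\equiv0$, and in the second case $c=0$.
\end{lem}

\begin{proof}
Let $G$ be the heat kernel. If $I=(0,\infty)$, then
\begin{equation}\label{rep}
 \theta(x,t)=c+\int_{\inf I}^tG(x,t-t')g(t')\,dt' .
\end{equation}
If $I=\R$, Duhamel's formula shows that this integral is at most $\theta$. The difference is a bounded nonnegative caloric function on $\R^2$, and hence constant. So (\ref{rep}) holds in both cases with some $c\ge0$.

If $c>0$, then $g\ge2\alpha c^{2\alpha-1}$, and (\ref{rep}) contradicts the boundedness of $\theta$. Thus $c=0$. Since $g\le C\theta(0,\cdot)$, the singular Gronwall inequality gives $\theta\equiv0$ if $I=(0,\infty)$, and also if $I=\R$ and $g$ vanishes on some interval $(-\infty,t_0)$. In the remaining case, (\ref{rep}) shows that $\theta$ is positive on $\R^2$, H\"older continuous and even in $x$. It solves the heat equation for $x>0$ with $-\theta_x(0+,t)=\alpha\theta^{2\alpha-1}(0,t)$, and it is classical up to the boundary by parabolic regularity. A constant multiple of $\theta$ then contradicts Quittner's theorem.
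\end{proof}

Next we describe the rescaled solutions to which this will be applied. For $\eps\in(0,\frac14)$, an {\em $\eps$-configuration} consists of a bounded interval $J\supset(-\frac1\eps,\frac1\eps)$, a compact interval $I=[t_-,t_+]$, and functions $\theta\in C^0(I;W^{1,2}(J))$ and $w\in C^0(I;L^2(J))$ with the following two properties.
\begin{itemize}
\item We have $0<\theta\le2$, and
\begin{equation}\label{th}
 \theta_t=(\theta_x-\theta^\alpha w)_x+\alpha\theta^{\alpha-1}\theta_xw
\end{equation}
holds weakly in $J\times I$, with zero flux on $\partial J$.
\item There are $\sigma\in(0,\eps]$ and an affine function $\chi$ with $|\chi|+|\chi'|\le\eps$ on $I$ such that
\[
 \|w(\cdot,t)-\psi_\sigma(\cdot-\chi(t))\|_{L^2(J\cap(x-1,x+1))}\le\eps\qquad\mbox{for all }x\in J,\ t\in I .
\]
\end{itemize}
We extend $\theta$ evenly and $w$ oddly across $\partial J$. For $c\in[0,1]$ put $A_c(t):=\max_{|x|\le2}(\theta(x,t)-c)_+$. Then for $t_-\le t_1<t\le t_+$,
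\begin{equation}\label{core}
 (\theta(\cdot,t)-c)_+^3\le e^{(t-t_1)\Delta}(\theta(\cdot,t_1)-c)_+^3
 +C(\alpha)\int_{t_1}^t\big(1+(t-t')^{-\frac34}\big)\big(A_c(t')+\eps\big)\,dt' .
\end{equation}
Indeed, by (\ref{ren}) and Young's inequality, $H:=(\theta-c)_+^3$ satisfies
\[
 H_t\le H_{xx}-(bw)_x+C(\theta-c)_+w^2\qquad\mbox{with } |b|\le C(\theta-c)_+ .
\]
Since $\psi_\sigma(\cdot-\chi(t))$ is supported in $[-2,2]$, the $L^2$ norm of $bw$ and the $L^1$ norm of $(\theta-c)_+w^2$ over any unit interval are at most $C(A_c+\eps)$. Duhamel's formula and summation of the heat kernel over unit intervals give (\ref{core}).

Thus growth of $\theta$ has to originate near $x=0$. On the other hand, a configuration which stays bounded for a long time must be cold there.

\begin{lem}\label{cold}
There are $R\ge1$ and $\eps_0\in(0,\frac14)$, depending only on $\alpha$, with the following property. Consider an $\eps$-configuration with $\eps\le\eps_0$, and let $t_0\in[t_-,t_+-R]$. If $t_0\ge t_-+R$, or if $\theta(\cdot,t_-)$ is constant, then $\theta(\cdot,t_0)\le\frac12$ on $[-2,2]$.
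\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\theta_j,w_j)$ with $R_j\to\infty$ and $\eps_j\to0$. After time shifts and passage to a subsequence, $t_{+,j}\to\infty$ and one of the following holds:
\begin{itemize}
\item[(a)] $t_{0,j}=0$ and $t_{-,j}\to-\infty$;
\item[(b)] $t_{-,j}=0$, the times $t_{0,j}$ are bounded, and $\theta_j(\cdot,0)\equiv c_j\to c$.
\end{itemize}
All bounds and limits below refer to bounded subsets of $\R^2$ in case (a), and of $\R\times[0,\infty)$ in case (b). Testing (\ref{th}) with $\theta_j$ times the square of a cutoff function bounds $\theta_j$ in $L^2(W^{1,2})$. Then $\theta_{jt}$ is bounded in $L^2(W^{-1,2})$. By the Aubin--Lions lemma and the bound $\theta_j\le2$, we may assume that $\theta_j\to\theta$ in $L^r(C^0)$ for all $r<\infty$.

We identify the limit equation by Tartar's method of oscillating test functions. Put $\psi_j(x,t):=\psi_{\sigma_j}(x-\chi_j(t))$ and $\Psi_j:=\int_{-\infty}^x\psi_j$. By (\ref{psi}), $\Psi_j\to0$ uniformly, and $\Psi_{jt}=-\chi_j'\psi_j\to0$ in $L^\infty(L^2)$. Testing (\ref{th}) with $\vp\Psi_j$, where $\vp\in C_0^\infty(\R^2)$, we therefore find that
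\[
 \iint(\theta_{jx}-\theta_j^\alpha w_j)\,\psi_j\,\vp\to0 .
\]
Since $w_j-\psi_j\to0$ in $L^\infty(L^2)$, the functions $B_j:=(\theta_{jx}-\theta_j^\alpha w_j)w_j$ satisfy $\iint B_j\vp\to0$. They are bounded in $L^2(L^1)$, and $\theta_j^{\alpha-1}$ converges in $L^2(C^0)$. By density, also $\iint\theta_j^{\alpha-1}B_j\vp\to0$. Using (\ref{psi}) again, we conclude that
\[
 \alpha\theta_j^{\alpha-1}\theta_{jx}w_j=\alpha\theta_j^{\alpha-1}B_j+\alpha\theta_j^{2\alpha-1}w_j^2
 \ \rightharpoonup\ 2\alpha\,\theta^{2\alpha-1}(0,t)\,\delta_{x=0},
\]
while $\theta_j^\alpha w_j\to0$ in $L^1$. Hence $\theta$ solves (\ref{lim}), with initial value $c$ in case (b). By Lemma \ref{liou}, $\theta\equiv0$, and $c=0$ in case (b).

Now apply (\ref{core}) at the level zero, with $t=t_{0,j}$. In case (b) take $t_1=0$. In case (a) take $t_1\in(-1,0)$ such that $\theta_j(\cdot,t_1)\to0$ locally uniformly along a subsequence. In both cases the first term on the right tends to zero uniformly on $[-2,2]$. The integral tends to zero as well, because $\max_{|x|\le2}\theta_j\to0$ in $L^5$ with respect to time. This contradicts $\max_{|x|\le2}\theta_j(x,t_{0,j})>\frac12$.
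\end{proof}

We now specify the data. Put
\begin{equation}\label{par}
 a:=\frac{1+\sigma}{4(\alpha-1)},\qquad \vartheta:=(2\alpha-1)a,\qquad \nu:=(1-2\sigma)(1-\vartheta)-2\sigma .
\end{equation}
Because $\alpha>\frac32$, we have $\vartheta\in(\frac12,1)$, $a<\frac12$ and $\nu>0$ for all sufficiently small $\sigma$. For such $\sigma$ let
\begin{equation}\label{data}
 u_{0t}(x):=\phi_\sigma\Big(x-\frac L2\Big)\mathbf 1_{(\frac L4,\frac{3L}4)}(x),\qquad u_0(x):=-\int_0^xu_{0t} .
\end{equation}
Since $\phi_\sigma$ is odd, $u_0\in W_0^{1,2}(\Om)$. The free wave with these data has velocity $v^0(x,t)=u_{0t}(x-t)$ for $x\in\Om$ and $t\le\frac L4$. For $2L$-periodic functions we use the translation invariant Morrey norm
\[
 [\vp]:=\sup_{x\in\R,\ 0<\ell\le L}\ell^{-\frac\sigma2}\|\vp\|_{L^2(x-\ell,x+\ell)} ,
\]
in which $v^0(\cdot,t)$ is bounded. The next lemma says that a temperature growing at most at the self-similar rate has little effect on the wave.

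\begin{lem}\label{back}
Fix $\sigma$ as above, and let $\Lambda>0$ and $\eps>0$. There is $T_0\in(0,\min\{1,\frac L4\})$ with the following property. Let $T\le T_0$, and let $(u,\Theta)$ be a solution on $[0,T)$ with the data (\ref{data}) and a constant $\Theta_0\ge1$. If
\begin{equation}\label{rate}
 M(t)\le\Big(\frac\Lambda{T-t}\Big)^a\qquad\mbox{for all }t\in[0,T),
\end{equation}
then $[v(\cdot,t)-v^0(\cdot,t)]\le\frac\eps2$ for all $t\in[0,T)$.
\end{lem}

\begin{proof}
All constants in this proof are independent of $\Theta_0$ and $T$. By (\ref{s}), the concavity of $F$ and (\ref{en}),
\[
 0\le\Theta_0^\alpha\int_0^t\io D\le\io(\Theta(\cdot,t)-\Theta_0)=\|u_{0t}\|_2^2-\frac12\io(v^2+u_x^2)(\cdot,t).
\]
Hence $\|v\|_2+\|u_x\|_2\le C$ and $\int_0^T\io D\le C$. By Jensen's inequality, also $\io\Theta^{2\alpha}(\cdot,t)\ge\io\Theta_0^{2\alpha}$.

By (\ref{rate}), $\Gamma=\alpha\Theta^{2\alpha-1}\le C(T-t)^{-\vartheta}$. For $h(\xi)=\xi^{2\alpha}$, the last two terms in (\ref{ren}) are positive multiples of $-p_x^2$ and $\Gamma p_xv$. Integration and Young's inequality thus give
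\[
 \int_0^t\|p_x\|_2^2\le C\int_0^t\|\Gamma v\|_2^2\le C(T-t)^{1-2\vartheta}.
\]
For $n\ge1$ let $\tau_n:=2^{-n}T$ and $I_n:=[T-2\tau_n,T-\tau_n]$. As $\Gamma q=p_x-\Gamma v$, we obtain
\begin{equation}\label{b1}
 \int_{I_n}\big(\|p_x\|_2+\|\Gamma q\|_2\big)\le C\tau_n^{1-\vartheta}.
\end{equation}
In particular, $D-u_x+p-\overline p$ is bounded in $L^1(\Om\times(0,T))$. Since $q(\cdot,0)=-u_{0t}$, Duhamel's formula for (\ref{q}) and (\ref{heat}) give
\[
 \|q(\cdot,t)\|_4\le Ct^{-\frac18}+C\int_0^t(t-t')^{-\frac78}\|(D-u_x+p-\overline p)(\cdot,t')\|_1\,dt' .
\]
Therefore $\int_0^T\|q\|_4\le C$, and so $\int_{I_n}\|\Gamma q\|_4\le C\tau_n^{-1}$. By H\"older's inequality,
\[
 [\Gamma q]\le C\|\Gamma q\|_{2/(1-\sigma)}\le C\|\Gamma q\|_2^{1-2\sigma}\|\Gamma q\|_4^{2\sigma}.
\]
Together with (\ref{b1}), this yields $\int_{I_n}[\Gamma q]\le C\tau_n^\nu$, and hence $\int_0^T[\Gamma q]\le CT^\nu$.

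D'Alembert's formula reads
\[
 (v-v^0)(x,t)=-\frac12\int_0^t\big\{p_x(x+t-t',t')+p_x(x-t+t',t')\big\}\,dt' .
\]
Since $p_x=\Gamma v+\Gamma q$, the function $y(t):=[v(\cdot,t)-v^0(\cdot,t)]$ satisfies
\[
 y(t)\le CT^\nu+C\int_0^t(T-t')^{-\vartheta}\big(1+y(t')\big)\,dt' .
\]
The same inequality holds, with the same constants, if the supremum in $[\cdot]$ is restricted to $\ell\ge\ell_0>0$, and then $y$ is known to be bounded. Applying Gronwall's inequality and letting $\ell_0\searrow0$, we obtain $y\le C(T^\nu+T^{1-\vartheta})$. This proves the lemma.
\end{proof}

It remains to find a time at which (\ref{rate}) is available. We select it in the spirit of the doubling method of Pol\'a\v cik, Quittner and Souplet (\cite{PQS}).

\begin{proof}[Proof of Theorem \ref{T3}]
Take $R$ and $\eps_0$ from Lemma \ref{cold}, and put $\Lambda:=2R$ and $c:=2^{-1/(4(\alpha-1))}\in(\frac12,1)$. With $C(\alpha)$ from (\ref{core}), fix $\eps\in(0,\eps_0]$ such that
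\begin{equation}\label{eps}
 \eps\,C(\alpha)\int_0^{3R}\big(1+r^{-\frac34}\big)\,dr<(1-c)^3 .
\end{equation}
Next fix $\sigma\le\eps^2/8$ as small as required after (\ref{par}). Take the data (\ref{data}), and $T_0$ from Lemma \ref{back}. We claim that
\[
 \tm\le T_1:=\Lambda\Theta_0^{-1/a}
\]
for all sufficiently large constants $\Theta_0\ge1$. We may assume that $T_1\le T_0$.

Suppose that $\tm>T_1$. Let $T$ be the minimum of $t+\Lambda M(t)^{-1/a}$ over $[0,T_1]$, attained at $t_\star$. Then $T\le T_1$, and (\ref{rate}) holds by minimality. Put $k:=M(t_\star)$ and $\ell:=k^{-1/(2a)}$, so that $T=t_\star+\Lambda\ell^2$ and $\ell^2\le\Theta_0^{-1/a}$. Define
\[
 \theta(x,t):=\frac1k\,\Theta\Big(\frac L2+t_\star+\ell x,\ t_\star+\ell^2t\Big),\qquad
 w(x,t):=\ell^{\frac{1-\sigma}2}\,v\Big(\frac L2+t_\star+\ell x,\ t_\star+\ell^2t\Big)
\]
for $x\in J:=\ell^{-1}(\Om-\frac L2-t_\star)$ and $t\in[t_-,R]$, where $t_-:=\max\{-t_\star\ell^{-2},-3R\}$.

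By (\ref{par}) we have $\ell k^{\alpha-1}=\ell^{(1-\sigma)/2}$, so that (\ref{th}) holds. The definition of $k$ and (\ref{rate}) give
\begin{equation}\label{nor}
 \max\theta(\cdot,0)=1\qquad\mbox{and}\qquad\theta(\cdot,t)\le\Big(1-\frac t{2R}\Big)^{-a}\le2\quad\mbox{for }t\in[t_-,R].
\end{equation}
The same rescaling turns $v^0$ into $\phi_\sigma(x-\ell t)$, cut off at $|x-\ell t|=\frac L{4\ell}$. If $\ell\le\frac L4$, then (\ref{psi}) and Lemma \ref{back} show that
\[
 \|w(\cdot,t)-\psi_\sigma(\cdot-\ell t)\|_{L^2(J\cap(x-1,x+1))}\le\sqrt{2\sigma}+\frac\eps2\le\eps .
\]
For large $\Theta_0$ the number $\ell$ is small, and $(\theta,w)$ is thus an $\eps$-configuration with $\chi(t)=\ell t$.

If $t_-=-3R$, put $t_1:=-2R$. Then $\theta(\cdot,t_1)\le2^{-a}\le c$ by (\ref{nor}), and Lemma \ref{cold} gives $\theta\le\frac12$ on $[-2,2]\times[t_1,0]$. If $t_->-3R$, put $t_1:=t_-$. Then $\theta(\cdot,t_1)$ is constant, so Lemma \ref{cold} again gives $\theta\le\frac12$ on $[-2,2]\times[t_1,0]$. In particular, this constant is at most $\frac12$.

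In both cases $\theta(\cdot,t_1)\le c$ everywhere, and $A_c=0$ on $[t_1,0]$. By (\ref{core}) and (\ref{eps}), $\max\theta(\cdot,0)<1$, which contradicts (\ref{nor}). Hence $\tm\le T_1$, and by Lemma \ref{loc} the temperature is unbounded as $t\nearrow\tm$.

Finally, suppose that these data admit a global energy solution with bounded $\Theta$. By Lemma \ref{low}, $\Theta$ is bounded away from zero in $\Om\times(0,\infty)$. By (\ref{ren}) with $h(\xi)=\xi^2$, it belongs to $L^2((0,1);W^{1,2})$. Lemma \ref{reg} then shows that $(u,\Theta)$ is a solution on $[0,\infty)$, which contradicts $\tm<\infty$.
\end{proof}

\end{document}
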